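\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,amsmath}
\usepackage[parfill]{parskip}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{theol}{Theorem}
\renewcommand{\thetheol}{\Alph{theol}}
\newcommand{\vungoc}{V\~u Ng\d{o}c}
\newcommand{\rep}{\operatorname{Re}}
\newcommand{\imp}{\operatorname{Im}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mbS}{\mathbb{S}}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcH}{\mathcal H}
\newcommand{\vt}{\vartheta}
\newcommand{\ze}{\zeta}
\newcommand{\ep}{\epsilon}

\title{The complete Taylor series invariant of coupled angular momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A neighbourhood of a focus-focus fibre is classified by its Taylor series invariant. Alonso, Dullin \& Hohloch calculated this series up to second order for the coupled angular momenta. We give a finite formula for the terms of every degree and prove that the series converges. The formula holds at every focus-focus point of the six-parameter family of Hohloch \& Palmer, including those on doubly pinched tori.

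For the coupled angular momenta we also find the exact rate at which the terms of each degree diverge at the Hopf bifurcations, and a universal scaling limit. On the line of zero angular momentum we determine the radius of convergence and the asymptotics of the coefficients, and we show that the series is not holonomic.
\end{abstract}

\maketitle

\section{Introduction}

Integrable systems have standard models near a regular torus and near a non-degenerate singular point. Near a whole singular fibre they have moduli. For a fibre with one focus-focus point, \vungoc\ \cite{Vu} proved that these moduli form a power series in two variables, the \emph{Taylor series invariant}. Pelayo \& Tang \cite{PT} treated fibres with several such points. A finite part of the series never determines the neighbourhood of the fibre, so one would like to know all of it in the basic examples.

\subsection*{Semitoric systems}
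The Taylor series is one of the five invariants in the classification of semitoric systems by Pelayo \& \vungoc\ \cite{PV1,PV2}. Its first terms are known for the spherical pendulum (Dullin \cite{Du}), the coupled spin-oscillator (Alonso, Dullin \& Hohloch \cite{ADH1}) and the champagne bottle (Christov \cite{Ch}). Babelon \& Dou\c{c}ot \cite{BD} obtained the leading terms for the Jaynes--Cummings--Gaudin model. The usual method is to expand elliptic integrals order by order. It can reach any prescribed order, given enough computing time, but we know of no formula for the general term in any of these examples.

\subsection*{Coupled angular momenta}
Let $M=\mbS^2\times\mbS^2$ carry the form $\omega=-(R_1\omega_{\mbS^2}\oplus R_2\omega_{\mbS^2})$, with $R_1,R_2>0$ in either order. Hohloch \& Palmer \cite{HP} introduced the integrable systems
\begin{equation}\label{sys}
\begin{cases}
L=R_1(z_1-1)+R_2(z_2+1),\\
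H=t_1z_1+t_2z_2+t_3(x_1x_2+y_1y_2)+t_4z_1z_2 .
\end{cases}
\end{equation}
The \emph{coupled angular momenta} of Sadovski\'i \& Zhilinski\'i \cite{SZ} are the case $(t_1,t_2,t_3,t_4)=(1-t,0,t,t)$. They have a focus-focus point for $t^-<t<t^+$, where $t^\pm=R_2/(2R_2+R_1\mp2\sqrt{R_1R_2})$.

Le Floch \& Pelayo \cite{LFP} computed linear terms of the invariant for $t=\frac12$. Alonso, Dullin \& Hohloch \cite[Theorem A]{ADH2} obtained all terms of degree at most two for all $R_1,R_2,t$. Alonso, Hohloch \& Palmer \cite{AHP} reached the same order for a one-parameter subfamily of \eqref{sys} with two focus-focus points. These two papers are the closest to the present one.

\subsection*{Main results}
Up to symmetries of the family \eqref{sys}, every focus-focus point is the point $m=(0,0,1,0,0,-1)$ of a system with $t_3>0$ for which
\begin{equation}\label{theta}
\cos\vt=\frac{R_2(t_1-t_4)-R_1(t_2+t_4)}{2t_3\sqrt{R_1R_2}}
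\end{equation}
has a solution $\vt\in\,]0,\pi[$ (see \S\ref{sec:CAM}). Put $\ep:=e^{i\vt}$ and
\[
g:=R_1\ep^{-1}+R_2\ep+\frac{2t_4}{t_3}\sqrt{R_1R_2},\qquad
g_0:=R_1+R_2+\frac{2t_4}{t_3}\sqrt{R_1R_2}\cos\vt .
\]
The fibre through $m$ is a torus with $\mu$ pinches, where $\mu=1$ if $g\neq0$ and $\mu=2$ if $g=0$. For real $l,h$, define Laurent polynomials in $\ze$ by
\begin{equation}\label{Guv}
\begin{gathered}
G:=\frac{(2g_0-g\ze^{-1}-\bar g\ze)(2\cos\vt-\ze-\ze^{-1})}{32R_1R_2\sin^3\vt},\\
u:=G\Big(h-il\,\frac{1+\ep\ze}{1-\ep\ze}\Big),\qquad
v:=G\Big(h-il\,\frac{1+\ep^{-1}\ze}{1-\ep^{-1}\ze}\Big).
\end{gathered}
\end{equation}
Then $\hat u:=\ze^{2/\mu}u$ is a polynomial with constant term $\kappa\eta$, where $\eta:=l+ih$ and
\[
\kappa:=\frac{-ig}{32R_1R_2\sin^3\vt}\quad\text{if }\mu=1,\qquad
\kappa:=\frac{i}{8R_1\sin\vt}\quad\text{if }\mu=2 .
\]
Let $\langle f\rangle$ denote the constant term of the Laurent expansion of $f$ at $\ze=0$. Set $\mcA_1:=-\mu\imp(\eta\log(\kappa\eta)-\eta)$, and for $n\ge2$ set
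\begin{align}
J_n&:=\sum_{a+b=n}a(n-1)\,C_{ab}\Big\langle\frac{u^av^b}{G}\Big\rangle,
\qquad C_{ab}:=b\,\Big(\frac{(a+b-2)!}{a!\,b!}\Big)^2,\label{Jn}\\
\mcA_n&:=-\mu\sum_{a+b=n}C_{ab}\rep\Big\langle\frac{u^av^b}{G}\Big(a(n-1)\Big(\log\hat u+\sum_{a<k<n}\frac2k\Big)+b-1\Big)\Big\rangle ,\label{An}
\end{align}
with $a,b\geq0$. Each $J_n$ is a real homogeneous polynomial in $(l,h)$, so for $n\geq 2$ the function $\mcA_n$ does not depend on the branch of the logarithm.

Write the Taylor series invariant as $S=\sum_{d\geq1}S_d(l,j)$, with $S_d$ homogeneous of degree $d$. Here $l$ is the value of $L$, $j$ is the value of Eliasson's second function and $w:=l+ij$.

\begin{theol}
For all values of the six parameters for which $m$ is a focus-focus point, the Taylor series invariant converges near the origin. Its terms are $S_1=-\mu\imp(w\log\kappa)$ modulo $2\pi l$ and, for every $d\geq2$,
\begin{equation}\label{main}
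S_d=\Bigg[\mcA_d+\sum_{k=1}^{d-1}\frac{(-1)^k}{k!}
\sum_{\substack{n_0+\dots+n_k=d+k\\ n_0\geq1,\ n_1,\dots,n_k\geq2}}
\partial_h^{\,k-1}\big(J_{n_1}\cdots J_{n_k}\,\partial_h\mcA_{n_0}\big)\Bigg]_{h=j}.
\end{equation}
\end{theol}

Theorem A is proven as Theorem \ref{thA}. The systems need not be semitoric. For $\mu=2$ the transition series of \cite{PT} is the identity, so the theorem gives the full semi-global invariant in all cases. The proof uses the complexified level curve in a coordinate in which the singular curve has two conjugate nodes, like the spectral curves in \cite{BD}. It also contains a proof of the observation of \cite{Du}, that $j$ is a period over a vanishing cycle, for this family. The main step is Lemma \ref{lemperiod}, which turns the other period into a constant term.

The remaining results concern the coupled angular momenta. Put $R_3:=R_2(1-t)/t$. Then \eqref{theta} reads $R_3=R_1+R_2+2\sqrt{R_1R_2}\cos\vt$, so $m$ is a focus-focus point exactly when $\sqrt{R_1},\sqrt{R_2},\sqrt{R_3}$ are the sides of a non-degenerate triangle. Define $\chi\in\,]-\vt,\vt[$ and $\varrho>0$ by
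\[
\sqrt{R_1}\,e^{-i\vt/2}+\sqrt{R_2}\,e^{i\vt/2}=\sqrt{R_3}\,e^{i\chi/2},\qquad
\varrho:=\frac{32R_1R_2\sin^3\vt}{R_3}.
\]
Let $h=B(l,j)$ be the solution of $j=h+\sum_{n\geq2}J_n(l,h)$. It is the Birkhoff normal form of a normalised Hamiltonian.

\begin{theol}
The Taylor series invariant of the coupled angular momenta is
\[
S=\Big(\frac\pi2-\chi\Big)l+j\log\varrho+\sum_{d\geq2}\varrho^{1-d}P_d(l,j;\vt,\chi),
\]
where the coefficients of $P_d$ are trigonometric polynomials in $\vt,\chi$ with rational coefficients. There is an absolute constant $c_0>0$ such that $P:=\sum_dP_d$ converges uniformly for $(\vt,\chi)\in\R^2$ and complex $|l|,|j|\leq c_0$. Moreover,
\begin{equation}\label{flow}
t(1-t)\,\frac{\partial S}{\partial t}=4\sqrt{R_1R_2}\,\sin\vt\,\Big(1-\frac{\partial B}{\partial j}\Big).
\end{equation}
\end{theol}

Theorem B is proven in Theorems \ref{thB1} and \ref{thB2}. Identity \eqref{flow} recovers the variation of the semi-global invariant from local data. It is an analogue of Matone's relation \cite{Ma} in Seiberg--Witten theory.

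It was observed in \cite{ADH2} that the known coefficients diverge as $t\to t^\pm$. We describe this limit in all degrees. Let $S_{0,d}$ be the coefficient of $j^d$ in $S$.

\begin{theol}
Fix $R_1,R_2$ and let $t\to t^\pm$. Then $\varrho^{-1}(S-S_1)(\varrho l,\varrho j)$ converges uniformly for $|l|,|j|\le c_0$ to $P(l,j;\vt_*,\chi_*)$. For every $d\geq2$, all coefficients of $S_d$ are $O(|t-t^\pm|^{-\gamma(d-1)})$ and $S_{0,d}$ has exactly this order. Here
\[
(\vt_*,\chi_*;\gamma)=
\begin{cases}
(0,0;\frac32)&\text{at }t^-,\\
(\pi,\pi;\frac32)&\text{at }t^+\text{ if }R_1\neq R_2,\\
(\pi,0;\frac12)&\text{at }t^+\text{ if }R_1=R_2.
\end{cases}
\]
\end{theol}

Theorem C is proven as Theorem \ref{thC}. For the last result, let $G_+>0>G_-$ be the maximum and the minimum of $G$ on the unit circle, and put
\[
\rho_\pm:=\frac1{4\pi|G_\pm|}\int_0^{2\pi}\frac{\dee\psi}{1+\sqrt{1-G(e^{i\psi})/G_\pm}},\qquad \rho:=\min\{\rho_+,\rho_-\}.
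\]
Set $e_+:=1$. Set $e_-:=1$ if $R_1\ne R_2$ and $e_-:=2$ if $R_1=R_2$.

\begin{theol}
The radius of convergence of $S(0,j)$ is $\rho$, it satisfies $c_0\varrho\leq\rho\leq\varrho/2$, and
\begin{equation}\label{asym}
S_{0,n}=-\frac{2\pi^2}{n^2\log^2n}\Big(\rho_+^{1-n}+\frac{(-\rho_-)^{1-n}}{e_-}+o(\rho^{-n})\Big),\qquad n\to\infty .
\end{equation}
The series $S(0,j)$ is not holonomic: it solves no non-trivial linear differential equation with polynomial coefficients.
\end{theol}

Theorem D is proven as Theorem \ref{thD}. It rules out a linear recurrence with polynomial coefficients for the $S_{0,n}$, and in particular a hypergeometric closed form in place of \eqref{main}. Factors $n^{-2}\log^{-2}n$ arise from the inversion of periods also in Bousquet-M\'elou \& Courtiel \cite{BC}, and for the inverse of the dilogarithm in Krattenthaler \& Rivoal \cite{KR}. Deducing non-holonomicity from the type of a singularity is the method of Flajolet, Gerhold \& Salvy \cite{FGS}. We do not determine the exact domain of convergence in both variables.

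\subsection*{Structure of the paper}
Section 2 recalls the invariant. Section 3 contains its computation. Section 4 deals with the dependence on the parameters and Section 5 with the radius of convergence. Appendix A lists the terms of degree two and three and compares them with the literature.

\section{Semitoric invariants}

\subsection{Setting}
Let $(L,H)$ be a proper integrable system on a symplectic four-manifold, where $L$ generates an effective $2\pi$-periodic flow. Denote the values of $L,H$ by $l,h$. Assume that the fibre over $(0,0)$ is connected and that its singular points are focus-focus points $m_1,\dots,m_\mu$.

By Eliasson's theorem there are symplectic coordinates near $m_i$ in which $L=q_1p_2-q_2p_1$ and $q_1p_1+q_2p_2=j_i(L,H)$, for a smooth function $j_i$ with $\partial_hj_i>0$. Put $w_i:=l+ij_i$.

\subsection{The Taylor series invariant}
Over a small sector of regular values with vertex at the origin, choose a cycle that forms a homology basis of the Liouville torus together with an orbit of $L$. Let $\mcA(l,h)$ be the integral of a primitive of $\omega$ over this cycle, oriented so that $\partial_h\mcA>0$. It is unique up to adding a constant and an element of $2\pi\Z\, l$.

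\begin{theo}[\cite{Vu} for $\mu=1$, \cite{PT} in general]\label{thVu}
The function
\[
\mcA+\sum_{i=1}^\mu\imp(w_i\log w_i-w_i)
\]
extends smoothly to the origin. Its Taylor series in $(l,j_1)$, without constant term and modulo $2\pi l$, together with the Taylor series of $j_2,\dots,j_\mu$ in $(l,j_1)$, determines a saturated neighbourhood of the fibre up to isomorphism.
\end{theo}

The first of these series is the \emph{Taylor series invariant} $S$, and the others are the \emph{transition series}. For $\mu=1$ this is the definition by the regularised action used in \cite[\S2.2]{ADH2}.

\section{The Taylor series invariant of the coupled angular momenta}

\subsection{Coupled angular momenta}\label{sec:CAM}
In this section we work with the whole family \eqref{sys}. The fixed points of the flow of $L$ are the four products of poles. Two of them are extrema of $L$, so they are not of focus-focus type. The other two are interchanged by exchanging the spheres together with $R_1\leftrightarrow R_2$ and $t_1\leftrightarrow t_2$. There is no focus-focus point if $t_3=0$, and a half turn of one sphere changes the sign of $t_3$. It is therefore enough to study $m$ for $t_3>0$.

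Let $\theta_1,\theta_2$ be the longitudes on the spheres and put
\[
n_1:=R_1(1-z_1),\quad n_2:=R_2(1+z_2),\quad p_k:=1-\frac{n_k}{2R_k},\quad q:=\theta_1-\theta_2 .
\]
Then $L=n_2-n_1$, and $n_1\dee\theta_1-n_2\dee\theta_2$ is a primitive of $\pm\omega$. Let $c$ be the right-hand side of \eqref{theta}. Up to a multiple of $L$, the function $\sqrt{R_1R_2}\,(H-H(m))/t_3$ equals
\begin{equation}\label{K}
K:=-c\,(n_1+n_2)-\frac{t_4\,n_1n_2}{t_3\sqrt{R_1R_2}}+2\sqrt{n_1n_2p_1p_2}\,\cos q .
\end{equation}
In the coordinates $\sqrt{n_k}\,e^{i\theta_k}$, the linearised flow of $K$ at $m$ has the matrix $\pm i\left(\begin{smallmatrix}-c&1\\-1&c\end{smallmatrix}\right)$, with eigenvalues $\pm\sqrt{1-c^2}$. The flow of $L$ is scalar multiplication. Hence $m$ is a focus-focus point exactly when $|c|<1$.

We assume this from now on and write $c=\cos\vt$, $s=\sin\vt>0$. We replace $H$ by $\mcH:=K/s$, which does not affect the invariant, and let $h$ denote the value of $\mcH$.

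\begin{lemm}\label{lemfibre}
Eliasson's function at $m$ satisfies $j=h+O(l^2+h^2)$. If $g\neq0$, the fibre through $m$ is a torus with one pinch. If $g=0$, it is a torus with two pinches, and one can take $j_2=j_1$.
\end{lemm}

\begin{proof}
The linearised flow of $\mcH$ has eigenvalues $\pm1$, and that of $\alpha L+\beta j$ has eigenvalues $\pm\beta\pm i\alpha$. This gives the first claim.

On $L=0$ put $n:=n_1=n_2$ and $Z:=\sqrt{(2R_1-n)(2R_2-n)}\,e^{iq}$. The reduced space without $m$ is the convex cap
\[
|Z|^2=(2R_1-n)(2R_2-n),\qquad 0<n\leq2\min\{R_1,R_2\}.
\]
It is part of a hyperboloid if $R_1\neq R_2$ and of a cone if $R_1=R_2$. The equation $K=0$ defines the plane $\rep Z=2c\sqrt{R_1R_2}+t_4n/t_3$, which meets the boundary circle $n=0$ in two points. So it cuts the cap transversally in a single arc, unless $R_1=R_2$ and it contains the vertex.

The exceptional case is $R_1=R_2$, $t_4/t_3=-c$. This is equivalent to $g=0$, and also to $R_1=R_2$, $t_1=t_2$. The section then consists of two segments. Exchanging the spheres is a symplectomorphism that preserves $L$ and $H$ and maps $m$ to the point over the vertex. Hence this point is of focus-focus type with the same Eliasson function.
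\end{proof}

\subsection{Action and imaginary action}
Where $0<n_k<2R_k$, put $X:=e^{iq}\sqrt{n_2p_1/(n_1p_2)}$. The last term of \eqref{K} is $Xn_1p_2+X^{-1}n_2p_1$. A level set of $(L,\mcH)$ therefore satisfies $n_2=n_1+l$ and
\begin{equation}\label{curve}
sh=(X-c)n_1+(X^{-1}-c)n_2-\Big(\frac{X}{2R_2}+\frac1{2R_1X}+\frac{t_4}{t_3\sqrt{R_1R_2}}\Big)n_1n_2 .
\end{equation}
Substitute $X=(1-\ep\ze)/(\ep-\ze)$ and let $\nu:=4s/(2c-\ze-\ze^{-1})$. Then
\[
X+X^{-1}-2c=s\nu,\qquad X^{-1}-c=is\,\frac{1+\ep\ze}{1-\ep\ze},\qquad \frac{\dee X}{X}=\frac{i\nu}2\frac{\dee\ze}{\ze}.
\]
The large bracket in \eqref{curve} equals $s\nu^2G$, and $v-u=\nu Gl$. In terms of $\xi_k:=\nu Gn_k$, the level set becomes
\begin{equation}\label{xi}
u=\xi_1(1-\xi_2),\qquad v=\xi_2(1-\xi_1).
\end{equation}
With $\delta:=1-\xi_1-\xi_2$ we have
\begin{equation}\label{delta}
\delta^2=1-2(u+v)+(u-v)^2,\qquad 2\xi_1=1+u-v-\delta,\qquad 2(1-\xi_2)=1+u-v+\delta .
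\end{equation}
We call the solution of \eqref{xi} that vanishes at $u=v=0$ the \emph{principal} one.

\begin{lemm}\label{lemseries}
With $n=a+b$, the principal solution satisfies $\delta=1-u-v-2N$, where $N:=\xi_1\xi_2$, and
\begin{align*}
N&=\sum_{n\geq2}a(n-1)\,C_{ab}\,u^av^b,\\
-\delta\log(1-\xi_2)&=v-\sum_{n\geq2}C_{ab}\Big(a(n-1)\sum_{a<k<n}\frac2k+b-1\Big)u^av^b .
\end{align*}
\end{lemm}

\begin{proof}
We have $\xi_1=u+N$ and $\xi_2=v+N$, which gives the formula for $\delta$ and the linear terms. The Jacobian of \eqref{xi} is $\delta$. By the change of variables formula for residues (Good \cite{Go}), the coefficient of $u^av^b$ in $\delta(1-\xi_2)^{-\sigma}$ is that of $\xi_1^a\xi_2^b$ in $\delta^2(1-\xi_1)^{-b-1}(1-\xi_2)^{-a-1-\sigma}$. For $n\geq2$, expanding $\delta^2=((1-\xi_1)-\xi_2)^2$ shows that it equals
\begin{multline*}
\binom{n-2}{a}\binom{n+\sigma}{b}-2\binom{n-1}{a}\binom{n-1+\sigma}{b-1}+\binom{n}{a}\binom{n-2+\sigma}{b-2}\\
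=C_{ab}\,\frac{a!\,\Gamma(n-1+\sigma)}{(n-2)!\,\Gamma(a+1+\sigma)}\big(-2a(n-1)+(b-2n+1)\sigma+(b-1)\sigma^2\big).
\end{multline*}
The value and the derivative at $\sigma=0$ give the two expansions.
\end{proof}

The coefficients of $N$ are the Narayana numbers. The functions $G,u,v$ are real on the unit circle, and $uv/G$ is a Laurent polynomial. We define the \emph{imaginary action}
\[
J(l,h):=h+\langle N/G\rangle=h+\sum_{n\geq2}J_n(l,h),
\]
where constant terms are taken degree by degree in $(l,h)$, or equivalently on a small fixed circle.

Fix $r\in\,]0,1[$ such that $G$ has no zero with $0<|\ze|\leq r$, and let $D$ be the disc $|\ze|\leq r$. Let $(l,h)\neq0$ be real and small. The zeros of $u$ are among those of $G$ and the point $-\eta/(\ep\bar\eta)$ of the unit circle, so $\hat u$ has no zero in $D$. On the annulus $r\leq|\ze|\leq1/r$ the principal solution is holomorphic, and so is $N/G$.

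Let $E$ be the double cover of the $\ze$-sphere defined by $\delta$. The polynomial $\ze^{2/\mu}\delta^2$ differs from $\ze^{2/\mu}$ by $O(|\eta|)$, and its constant term is $-4\kappa\eta+O(|\eta|^2)$. So $E$ has exactly two branch points $\ze_1,\ze_2$ in $D$. They are close to $\pm\sqrt{4\kappa\eta}$ if $\mu=1$. If $\mu=2$, then $\ze_1=0$ and $\ze_2$ is close to $4\kappa\eta$. In both cases $\delta(\ze_2)=0$. The other branch points are their mirror images under $\ze\mapsto1/\bar\ze$, so $E$ has genus one.

Join $\ze_1$ to $r$ by a simple path $\Gamma$ in $D\setminus\{\ze_2\}$. Continue it on the principal sheet, by a fixed path avoiding the zeros of $G$, to a point $\ze_0$ of the unit circle. Put
\[
\Omega:=\frac{\delta}{G}\frac{\dee\ze}{\ze},\qquad \mcA^0(l,h):=-\rep\int_{\ze_1}^{\ze_0}\Omega .
\]
We write $\equiv$ for equality up to a constant and an element of $2\pi\Z\,l$.

\begin{lemm}\label{lemperiod}
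We have
\begin{equation}\label{CT}
\mcA^0\equiv\frac\mu2\rep\Big\langle\frac\delta G\big(\log\hat u-2\log(1-\xi_2)\big)\Big\rangle=\sum_{n\geq1}\mcA_n .
\end{equation}
\end{lemm}

\begin{proof}
Let $\tilde D\subset E$ be the preimage of $D$. At $\ze=0$ the function $1/G$ vanishes to order $2/\mu$ and $\delta$ has a pole of order $1/\mu$, both measured in $\ze$. Hence $\Omega$ is holomorphic on $\tilde D$.

By \eqref{delta}, the involution $\delta\mapsto-\delta$ exchanges $\xi_1$ and $1-\xi_2$, whose product is $u$. Both are therefore finite and non-zero over $D\setminus\{0\}$. Over $0$ they have poles of order at most $1/\mu$, and hence exactly $1/\mu$. So $\xi_1/(1-\xi_2)$ is holomorphic and nowhere zero on $\tilde D$. It is inverted by the involution and equals $1$ over $\ze_2$.

The preimage of $D\setminus\Gamma$ is simply connected. On it, the branch $\Lambda$ of $\log(\xi_1/(1-\xi_2))$ that vanishes over $\ze_2$ is odd. Since $\Omega$ is odd too, $\Lambda\Omega$ descends to a holomorphic form on $D\setminus\Gamma$. On the principal sheet over $|\ze|=r$ we have $\xi_1/(1-\xi_2)=u/(1-\xi_2)^2$, so
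\[
\Lambda=-\frac2\mu\log\ze+\log\hat u-2\log(1-\xi_2),\qquad 0<\arg\ze<2\pi,
\]
for a suitable branch of $\log\hat u$. Thus $\Lambda$ jumps by $-4\pi i/\mu$ across $\Gamma$, and Cauchy's theorem gives
\begin{equation}\label{cauchy}
\int_\Gamma\Omega=-\frac{\mu}{4\pi i}\oint_{|\ze|=r}\Lambda\Omega
=\frac1{2\pi i}\oint_{|\ze|=r}\log\ze\;\Omega-\frac\mu2\Big\langle\frac\delta G\big(\log\hat u-2\log(1-\xi_2)\big)\Big\rangle .
\end{equation}

Write $\delta/G=\sum f_k\ze^k$ near $|\ze|=r$ and let $\Psi:=f_0\log\ze+\sum_{k\neq0}f_k\ze^k/k$. The first term on the right of \eqref{cauchy} is $\pi if_0+\Psi(r)$. Adding $\int_r^{\ze_0}\Omega$ turns it into $\pi if_0+\Psi(\ze_0)$. Now
\[
\frac\delta G=\frac1G-2\Big(h+\frac NG\Big)+il\Big(\frac{1+\ep\ze}{1-\ep\ze}+\frac{1+\ep^{-1}\ze}{1-\ep^{-1}\ze}\Big).
\]
Since $\langle1/G\rangle=0$, we get $f_0=2i(l+iJ)$. So $\rep(\pi if_0)\equiv0$, and the branch of $\log\hat u$ does not matter.

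We consider the contributions of the three summands to $\Psi(\ze_0)$. The first is constant. The second is imaginary, because this summand is holomorphic on the annulus and real on the unit circle. The third is $-2il\log(\ze_0+\ze_0^{-1}-2c)$, whose real part lies in $2\pi\Z\,l$. This proves the first relation in \eqref{CT}.

For the second, insert Lemma \ref{lemseries}. The series converge uniformly on $|\ze|=r$. The term of degree $0$ in $(u,v)$ vanishes, since $1/G$ vanishes at $0$. As $u/G$ and $v/G$ equal $-i\eta$ at $\ze=0$, the term of degree $1$ is $\mu\rep(i\eta\log(\kappa\eta)-i\eta)=\mcA_1$. The term of degree $n\geq2$ is \eqref{An}.
\end{proof}

\begin{lemm}\label{lemreal}
There are an open sector $\Sigma$ of small values $(l,h)$ and an integer $m_0$ such that $\mcA\equiv m_0\mcA^0$ on $\Sigma$.
\end{lemm}

\begin{proof}
On each of the sets $n_k=0$ and $n_k=2R_k$, the function $\mcH$ is an affine function of $L$. Choose $\Sigma$ disjoint from the four corresponding lines, so that $0<n_k<2R_k$ on the tori over $\Sigma$. On $L=l$ we have $n_1\dee\theta_1-n_2\dee\theta_2=n_1\dee q-l\,\dee\theta_2$, and $|X|$ is a function of $n_1$. Hence $\mcA\equiv\pm\oint\varpi$, where
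\[
\varpi:=-i\,n_1\frac{\dee X}{X}=\frac{\xi_1}{2G}\frac{\dee\ze}\ze .
\]
The integral is over a loop in $E$ that avoids the poles of $\varpi$ and depends continuously on $(l,h)\in\Sigma$.

Like $\Omega$, the form $\varpi$ is holomorphic on $\tilde D$ and on its mirror image. Over the annulus, $\xi_1$ equals $u+N$ on the principal sheet and $1-v-N$ on the other. By \eqref{Guv}, each residue of $\varpi$ is therefore a constant plus an element of $i\Z\,l$.

Let $\alpha$ be the circle $|\ze|=r$ on the principal sheet. Let $\beta$ be the loop that runs from $\ze_1$ to $\ze_0$, continues along the mirror image of this path, and returns on the other sheet. These loops meet once, so they form a basis of $H_1(E,\Z)$. Their periods are
\begin{equation}\label{periods}
\oint_\alpha\varpi=\pi i\Big\langle\frac{u+N}G\Big\rangle=\pi(l+iJ),\qquad
\oint_\beta\varpi=-\frac12\int_{\ze_1}^{1/\bar\ze_1}\Omega=\mcA^0 .
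\end{equation}
Thus $\mcA\equiv m_0\mcA^0+m_1\pi(l+iJ)$ with integers $m_0,m_1$, which are constant on $\Sigma$. Since $\mcA$ and $\mcA^0$ are real and $J$ is not constant, $m_1=0$.
\end{proof}

\subsection{Computation of the Taylor series invariant}

\begin{theo}\label{thA}
Eliasson's function $j$ has the Taylor series $J$. The invariant $S$ converges near the origin, $S_1=-\mu\imp(w\log\kappa)$ modulo $2\pi l$, and \eqref{main} holds for $d\geq2$. Moreover, for small real $(l,h)\neq0$ and $w=l+iJ(l,h)$,
\begin{equation}\label{exact}
S(l,J(l,h))\equiv\mcA^0(l,h)+\mu\imp(w\log w-w).
\end{equation}
\end{theo}

\begin{proof}
Put $J_1:=h$. For $\tau>0$, the definitions give
\begin{equation}\label{homog}
\mcA_n(\tau l,\tau h)=\tau^n\big(\mcA_n(l,h)-\mu J_n(l,h)\log\tau\big).
\end{equation}
Consider a ray $(\tau l,\tau h)$ in $\Sigma$. By Lemmas \ref{lemperiod} and \ref{lemreal}, $\mcA+\mu m_0J\log\tau$ is smooth up to $\tau=0$. By Theorem \ref{thVu} and Lemma \ref{lemfibre}, so is $\mcA+\mu j\log\tau$. Hence $j-m_0J$ is flat along every such ray, and its Taylor series vanishes. The linear terms give $m_0=1$.

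Now fix a real $(l,j)\neq0$. For small $\tau$, let $h(\tau)$ solve $h+\Phi(h)=j$, where $\Phi:=\sum_{n\geq2}\tau^{n-1}J_n(l,\cdot)$. This means $J(\tau l,\tau h)=\tau j$. Evaluate the right-hand side of \eqref{exact} at $(\tau l,\tau h(\tau))$. By \eqref{homog} the terms with $\log\tau$ cancel, and up to $\equiv$ there remains
\begin{equation}\label{ray}
\sum_{n\geq1}\tau^n\mcA_n(l,h(\tau))+\mu\tau\imp(w\log w-w),\qquad w=l+ij .
\end{equation}
This function is analytic in $\tau$. We expand it with Lagrange's formula
\[
f(h)=f(j)+\sum_{k\geq1}\frac{(-1)^k}{k!}\,\partial^{k-1}(\Phi^kf')(j).
\]
The coefficient of $\tau$ is $-\mu\imp(w\log\kappa)$, and the coefficient of $\tau^d$ is the right-hand side of \eqref{main}. By the first paragraph, if the ray of $(l,j)$ lies in $\Sigma$, then the Taylor series of \eqref{ray} is $S(\tau l,\tau j)$. So \eqref{main} holds on a sector. Both sides are real-analytic on $\R^2\setminus\{0\}$, so it holds everywhere.

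For the convergence, treat $\eta=l+ih$ and $\bar\eta=l-ih$ as independent variables in a small complex neighbourhood of the real circle $l^2+h^2=1$. There, and for $|\ze|=r$, the functions $u$, $v$, $1/G$ and $\log(\hat u/\kappa\eta)$ are bounded. Also $C_{ab}\leq n4^n$. Hence $J_n$, $\mcA_n$ for $n\geq2$ and $\partial_h\mcA_1$ extend holomorphically, with bounds of the form $C^n$.

For each $k$, the inner sum in \eqref{main} has at most $4^d$ terms. Cauchy's estimates therefore give $|S_d|\leq C_1^d$ on the real unit circle. The coefficients of $S_d$ as a polynomial in $w,\bar w$ are its Fourier coefficients on this circle, so they obey the same bound. Thus $S$ converges, and \eqref{exact} follows from \eqref{ray}.
\end{proof}

\section{The dependence on the parameters}

From now on we consider the coupled angular momenta. Here $t_3=t_4$, so $g_0=R_3$ and $g=R_3e^{i\chi}$. In particular $\mu=1$ and
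\begin{equation}\label{Gcam}
G=\varrho^{-1}(2-e^{i\chi}\ze^{-1}-e^{-i\chi}\ze)(2\cos\vt-\ze-\ze^{-1}),\qquad \kappa=-ie^{i\chi}/\varrho .
\end{equation}
The angles $(\vt\pm\chi)/2$ are two of the angles of the triangle. So every pair with $|\chi|<\vt<\pi$ occurs, and $\chi=0$ exactly when $R_1=R_2$.

\begin{theo}\label{thB1}
We have $S_1=(\frac\pi2-\chi)l+j\log\varrho$ and $S_d=\varrho^{1-d}P_d$ for $d\geq2$, with $P_d$ and $c_0$ as in Theorem B.
\end{theo}

\begin{proof}
The formula for $S_1$ follows from \eqref{Gcam}. The functions $u,v$ and $\kappa\eta$ depend only on $l/\varrho,h/\varrho,\vt,\chi$, and $1/G$ is proportional to $\varrho$. Hence $S_d=\varrho P_d(l/\varrho,j/\varrho)$, where $P_d$ is the right-hand side of \eqref{main} for $\varrho=1$.

This is a real element of $\mathbb Q(i)[e^{\pm i\vt},e^{\pm i\chi},w^{\pm1},\bar w^{\pm1},\log|w|]$. It is a polynomial in $w,\bar w$ for $(\vt,\chi)$ in an open set, so the logarithms and the negative powers cancel identically.

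For all real $\vt,\chi$ the zeros of $G$ lie on the unit circle. We can therefore take $r=\frac12$ in the last part of the proof of Theorem \ref{thA}, and all bounds there are then uniform in $(\vt,\chi)$.
\end{proof}

Let $B_n$ be the part of degree $n$ of $B$ for $\varrho=1$. Its coefficients are trigonometric polynomials in $\vt,\chi$.

\begin{theo}\label{thB2}
Identity \eqref{flow} holds. For $d\geq2$ and all real $\vt,\chi$,
\begin{equation}\label{pde}
\big((d-1)(2\cos\vt+\cos\chi)-\sin\vt\,\partial_\vt-\sin\chi\,\partial_\chi\big)P_d=\tfrac14\,\partial_jB_{d+1}.
\end{equation}
\end{theo}

\begin{proof}
Fix $R_1,R_2,l$ and use $c$ as the parameter. Let $k=sh$ be the value of $K$, regarded as a function of $n_1$ and $X$. Differentiating $K=k$ at fixed $X$ gives
\[
\partial_k\varpi=\frac{\dee n_1}{Y},\qquad \partial_c\varpi=(2n_1+l)\frac{\dee n_1}{Y},\qquad Y:=-iX\partial_XK .
\]
On the curve,
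\[
Y^2=4n_1n_2p_1p_2-\Big(k+c(n_1+n_2)+\frac{n_1n_2}{\sqrt{R_1R_2}}\Big)^2 .
\]
This is a cubic in $n_1$ with leading coefficient $a_3=-2R_3/(R_1R_2)$. By Legendre's relation, the period matrix of $\dee n_1/Y$ and $n_1\dee n_1/Y$ over $\alpha,\beta$ has determinant $\pm8\pi i/a_3$. With \eqref{periods} we obtain
\[
\partial_c\mcA^0\,\partial_kJ-\partial_k\mcA^0\,\partial_cJ=\pm8R_1R_2/R_3 .
\]
Divide by $\partial_kJ=1/(s\,\partial_jB)$. The left-hand side becomes the derivative of $\mcA^0$ with respect to $c$ at fixed $(l,j)$. By \eqref{exact}, and since $S$ has no constant term,
\begin{equation}\label{flowc}
s^2\,\partial_cS=\pm\tfrac14\varrho\,(\partial_jB-1).
\end{equation}

The imaginary and real parts of $g$ are $R_3\sin\chi=(R_2-R_1)s$ and $R_3\cos\chi=R_3c+2\sqrt{R_1R_2}\,s^2$. Together with $\partial_cR_3=2\sqrt{R_1R_2}$, they give
\begin{equation}\label{derivs}
s^2\partial_c\vt=-\sin\vt,\qquad s^2\partial_c\chi=-\sin\chi,\qquad s^2\partial_c\log\varrho=-(2c+\cos\chi).
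\end{equation}
By \eqref{Jn},
\[
\varrho J_2=(4c+2\cos\chi)h^2-4\sin\chi\,lh+(4c-2\cos\chi)l^2 .
\]
So $s^2\partial_cS_1=l\sin\chi-j(2c+\cos\chi)$ is the linear part of $\frac14\varrho(\partial_jB-1)$. It vanishes for only one pair $(\vt,\chi)$, so by continuity the sign in \eqref{flowc} is $+$.

Now \eqref{flow} follows from $t(1-t)\partial_t=-R_3\partial_{R_3}$. The part of degree $d$ of \eqref{flowc}, combined with \eqref{derivs}, is \eqref{pde}. It extends to all $(\vt,\chi)$ because both sides are trigonometric polynomials.
\end{proof}

To treat the Hopf bifurcations we need the restriction of $J$ to $l=0$. There $u=v=hG$ and $\delta=\sqrt{1-4hG}$. Writing $\ze=e^{i\psi}$, we have
\begin{equation}\label{Jaxis}
J(0,h)=\frac1{2\pi}\int_0^{2\pi}\frac{1-\delta}{2G}\,\dee\psi=\frac1{2\pi}\int_0^{2\pi}\frac{2h}{1+\delta}\,\dee\psi,\qquad
\partial_hJ(0,h)=\frac1{2\pi}\int_0^{2\pi}\frac{\dee\psi}\delta .
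\end{equation}

\begin{lemm}\label{lemsign}
If $(\vt,\chi)$ is one of $(0,0)$, $(\pi,\pi)$, $(\pi,0)$, then $B_n(0,1)\neq0$ for all $n\geq3$.
\end{lemm}

\begin{proof}
For $\varrho=1$, the function $G$ equals $(2-\ze-\ze^{-1})^2$, $-(2+\ze+\ze^{-1})^2$ and $(\ze-\ze^{-1})^2$ respectively. Expanding \eqref{Jaxis} gives $J(0,h)=f(Ch)/C$, where $f(0)=0$ and $f'={}_2F_1(a,1-a;1;\cdot)$. The pair $(a,C)$ is $(\frac14,64)$, $(\frac14,-64)$ and $(\frac12,-16)$ respectively. Integrating the hypergeometric equation once gives
\begin{equation}\label{ode}
x(1-x)f''=a(1-a)f .
\end{equation}
By \eqref{Jaxis}, $f(x)$ is the mean over $\psi$ of $2x/(1+\sqrt{1-x\tilde G})$, where $\tilde G:=4G/C$ has range $[0,1]$. So $f$ is holomorphic off $[1,\infty[$ and continuous up to the cut. For fixed $x$ the values of $1/(1+\sqrt{1-x\tilde G})$ lie in one quadrant. Hence $f$ vanishes only at $0$, and $|f|\geq\mathrm{const}\,|x|^{1/2}$ for large $|x|$.

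For $n\geq3$, the coefficient of degree $n$ of the inverse function of $f$ is therefore
\[
\frac1{2\pi in}\oint f(x)^{-n}\,\dee x=\frac1{\pi n}\int_1^\infty\imp\big(f(x+i0)^{-n}\big)\,\dee x .
\]
Write $f(x+i0)=|f|e^{i\theta}$. For $x>1$ its real and imaginary parts are positive and increasing, by the first integral in \eqref{Jaxis}. So $|f|$ increases strictly. By \eqref{ode}, the Wronskian $W=|f|^2\theta'$ is constant. It is positive, since $\theta$ vanishes at $x=1$ and is positive afterwards. The coefficient thus equals
\[
-\frac1{\pi nW}\int_0^{\theta(\infty)}|f|^{2-n}\sin(n\theta)\,\dee\theta .
\]
This is negative, because $|f|^{2-n}$ is a positive and strictly decreasing function of $\theta$.
\end{proof}

\begin{theo}\label{thC}
As $t\to t^\pm$, we have $\varrho\sim\mathrm{const}\,|t-t^\pm|^\gamma$ and $\varrho^{d-1}S_d\to P_d(\cdot\,;\vt_*,\chi_*)$, with $\gamma,\vt_*,\chi_*$ as in Theorem C. The rescaled series converges uniformly for $|l|,|j|\leq c_0$, and $P_d(0,1;\vt_*,\chi_*)\neq0$ for every $d\geq2$.
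\end{theo}

\begin{proof}
The function $\sin^2\vt$ has simple zeros at $t^\pm$, and $R_3\to(\sqrt{R_1}\mp\sqrt{R_2})^2$. This limit is zero only at $t^+=1$ for $R_1=R_2$, where $R_3$ has a simple zero. This gives $\gamma$. The limits of the angles, modulo $2\pi$, follow from \eqref{theta} and $g=R_3e^{i\chi}$. The convergence statements now follow from Theorem \ref{thB1}.

At $(\vt_*,\chi_*)$ both sines in \eqref{pde} vanish, and $2\cos\vt_*+\cos\chi_*\in\{3,-3,-1\}$. So $P_d(0,1)$ is a non-zero multiple of $B_{d+1}(0,1)$, and Lemma \ref{lemsign} applies.
\end{proof}

\section{The radius of convergence}

In this section $l=0$. We write $J(h)$ for $J(0,h)$ and put $T:=\partial_h\mcA^0(0,h)$ and $h_\pm:=1/(4G_\pm)$. Then $\rho_\pm=\pm J(h_\pm)$.

By \eqref{Gcam}, the function $G(e^{i\psi})$ has simple zeros at $\psi=\pm\vt$ and a double zero at $\chi$ between them. By Rolle's theorem, all four critical points of $G$ in $\C^*$ are simple and lie on the unit circle. The maximum $G_+$ is attained once, in $]\vt,2\pi-\vt[$. There is one local minimum in $]-\vt,\chi[$ and one in $]\chi,\vt[$. Comparing the values at $\psi$ and $-\psi$ shows that these minima are equal only if $\chi=0$. So $G_\pm$ is attained at exactly $e_\pm$ points.

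\begin{lemm}\label{lemmap}
The function $J$ is holomorphic and injective on $\mathbb D:=\C\setminus(]-\infty,h_-]\cup[h_+,\infty[)$. Its image contains the strip $-\rho_-<\rep j<\rho_+$. For small real $h\neq0$,
\begin{equation}\label{Taxis}
\partial_jS(0,J(h))=\frac{T}{J'}+\log|J|,\qquad
T=\frac1{2\pi}\int_0^{2\pi}\log\frac{(1+\delta)^2}{4|hG|}\,\frac{\dee\psi}{\delta},
\end{equation}
and $\partial_jS(0,J(h))$ extends holomorphically to $\mathbb D$.
\end{lemm}

\begin{proof}
On $\mathbb D$ we have $\rep\delta>0$. By \eqref{Jaxis}, $\rep J'>0$, $\rep(J/h)>0$, and $\imp J$ has the sign of $\imp h$. The first property makes $J$ injective on each half-plane and on $]h_-,h_+[$. The third then makes it injective on $\mathbb D$.

The function $J$ is continuous up to both sides of the slits. It tends to infinity with $h$, because $\rep(1+\delta)^{-1}\geq\mathrm{const}\,|h|^{-1/2}$ on the arcs where $\rep(hG)\leq0$. So the boundary of $J(\mathbb D)$ consists of images of points of the slits. By the first integral in \eqref{Jaxis}, $\rep J(h\pm i0)$ increases strictly with $h\in\R$. Hence this boundary misses the strip, and the strip lies in the image.

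The first formula in \eqref{Taxis} is the derivative of \eqref{exact}. In \eqref{CT}, the bracket equals $\Lambda_0:=\log(4\ze^2hG/(1+\delta)^2)$. We have $\partial_h\Lambda_0=1/(h\delta)$, $\partial_h\delta=-2G/\delta$ and $\langle1/G\rangle=0$. Thus $T=-\rep\langle\Lambda_0/\delta\rangle$. Since $\ze^2G$ has no zeros in the open unit disc, we can move the contour to the unit circle, which gives the second formula. Consequently
\[
\partial_jS(0,J(h))=\log\frac Jh+\frac1{2\pi J'}\int_0^{2\pi}\log\frac{(1+\delta)^2}{4|G|}\,\frac{\dee\psi}\delta ,
\]
and this is holomorphic on $\mathbb D$.
\end{proof}

\begin{lemm}\label{lemsing}
Let $y:=\rho_\pm\mp j$. The image $J(\mathbb D)$ contains all $j$ with $y\neq0$ small and $|\arg y|<\frac{3\pi}4$. As $y\to0$ in this region, for every $k\geq0$,
\begin{equation}\label{sing}
(y\partial_y)^k\big(\partial_jS(0,j)-\log(\pm j)\big)\sim\frac{2\pi^2}{e_\pm}\,\frac{k!}{(\log(1/y))^{k+1}} .
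\end{equation}
\end{lemm}

\begin{proof}
Put $\varepsilon:=1-h/h_\pm$. Near a point $\psi_*$ with $G=G_\pm$, choose an analytic coordinate $x=b(\psi-\psi_*)+\cdots$ with $b>0$ and $x^2=1-G/G_\pm$. If there are two such points, they have the same $b$ by symmetry. Then $\delta^2=\varepsilon+(1-\varepsilon)x^2$, and \eqref{Jaxis} gives
\[
J'=A(\varepsilon)\log\frac1\varepsilon+A_1(\varepsilon),\qquad A(0)=\frac{e_\pm}{2\pi b},
\]
with $A,A_1$ holomorphic near $0$. Hence $y\sim|h_\pm|A(0)\,\varepsilon\log(1/\varepsilon)$ for $|\arg\varepsilon|\leq\pi$. So the boundary of $J(\mathbb D)$ is tangent at $y=0$ to the negative $y$-axis, which proves the first claim. By the proof of Lemma \ref{lemmap}, $h_\pm$ is the only point of $\mathbb D$ or of the slits that is mapped to $\pm\rho_\pm$. So $\varepsilon\to0$ as $y\to0$.

The integrand of $T$ in \eqref{Taxis} equals $\delta^{-1}\log|(1+\delta)/(1-\delta)|$. It is positive, and for small $\delta$ it is a holomorphic function of $\delta^2$. So $T$ extends holomorphically to a full neighbourhood of $h_\pm$. To find $T(h_\pm)$, we differentiate the definition of $\mcA^0$ and get, for small real $h\neq0$,
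\[
T=2\rep\int_{\ze_1}^{\ze_0}\frac{\dee\ze}{\ze\delta}.
\]
For all $h$ strictly between $0$ and $h_\pm$, the function $\delta^2$ is positive on the unit circle and has two zeros inside. They are simple, since $G$ has no critical point there. The form $\dee\ze/(\ze\delta)$ is imaginary along the unit circle, and its integral between the two zeros is half of an imaginary period. So the right-hand side does not depend on the choice of the zero, of $\ze_0$ or of the path in the disc. By analyticity the formula holds for all these $h$.

For small $\varepsilon>0$ we take the path from $x=i\sqrt{\varepsilon/(1-\varepsilon)}$ to $x=0$. The integral tends to $\pi/(2b)$, so $T(h_\pm)=\pi/b$.

Write $\lambda:=\log(1/\varepsilon)+A_1(0)/A(0)$. We have shown that
\[
\frac T{J'}=\frac{2\pi^2}{e_\pm\lambda}+O(\varepsilon),\qquad
y\partial_y=-\Big(1+\frac1\lambda+O(\varepsilon)\Big)\partial_\lambda .
\]
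The error terms are holomorphic in $\lambda$ on a half-strip that is wider than the range $|\arg\varepsilon|\leq\pi$. By Cauchy's estimates their $\lambda$-derivatives are also $O(\varepsilon)$. Since $\lambda\sim\log(1/y)$, formula \eqref{sing} follows from \eqref{Taxis} by induction on $k$.
\end{proof}

\begin{theo}\label{thD}
The coefficients $S_{0,n}$ satisfy \eqref{asym}. The series $S(0,j)$ has radius of convergence $\rho\in[c_0\varrho,\varrho/2]$ and is not holonomic.
\end{theo}

\begin{proof}
By Lemmas \ref{lemmap} and \ref{lemsing}, $\partial_j^2S(0,j)$ is holomorphic on a disc of radius larger than $\rho$, minus acute sectors at those of the points $\pm\rho_\pm$ that have modulus $\rho$. At these points, \eqref{sing} with $k=1$ gives
\[
\partial_j^2S(0,j)\sim\mp\frac{2\pi^2}{e_\pm\,y\log^2(1/y)} .
\]
On such a domain the transfer theorems \cite[Theorems VI.2, VI.3 and VI.5]{FS} apply. They state that a singularity equivalent to $(1-x)^{-1}\log^{-2}(1/(1-x))$ contributes $(1+o(1))/\log^2n$ to the coefficient of $x^n$, and that the contributions of several singularities add up. This yields \eqref{asym}.

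For odd $n$ the two terms in \eqref{asym} have the same sign, so the radius of convergence is $\rho$. The lower bound is Theorem \ref{thB1}. For the upper bound, $\rho_\pm\leq1/(2|G_\pm|)$, and $\max|G|$ on the unit circle is at least the modulus $1/\varrho$ of the coefficient of $\ze^2$.

Suppose that $S(0,j)$ were holonomic. Then so would be $\phi:=\partial_jS(0,j)-\log j$. With $y=\rho_+-j$ we would have $\sum_k\pi_k(y)(y\partial_y)^k\phi=0$, for polynomials $\pi_k$ that do not all vanish at $0$. By \eqref{sing}, the term with the smallest $k$ such that $\pi_k(0)\neq0$ dominates all the others as $y\to0$. This is a contradiction.
\end{proof}

\appendix
\section{Polynomial coefficients}

The formulas below are obtained by evaluating \eqref{main} for $d=2,3$. They are not used in the proofs. As before, $c=\cos\vt$.

\subsection{The coupled angular momenta}
\begin{align*}
P_2={}&\big((1+2c^2)\cos\chi-6c\big)\,l^2+4(2+c^2)\sin\chi\;lj-\big((5+2c^2)\cos\chi+10c\big)\,j^2,\\[1ex]
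P_3={}&\Big(\tfrac23(4c^4-6c^2+1)\sin2\chi-\tfrac{16}3c(c^2-8)\sin\chi\Big)\,l^3\\
&+\Big(-(8c^4-12c^2-7)\cos2\chi+8c(2c^2-1)\cos\chi-60c^2-45\Big)\,l^2j\\
&+\Big(-(8c^4-12c^2-10)\sin2\chi+16c(c^2+10)\sin\chi\Big)\,lj^2\\
&+\Big(\tfrac13(8c^4-12c^2-11)\cos2\chi-\tfrac83c(2c^2+43)\cos\chi-76c^2-49\Big)\,j^3 .
\end{align*}
The quantity $r_A$ of \cite{ADH2} equals $2t\sqrt{R_2/R_1}\,\sin\vt$. With this substitution, $S_1+P_2/\varrho$ is Theorem A of that paper, where the coefficient of $l$ is taken modulo $\pi$. For $(R_1,R_2,t)=(1,2,\frac12)$, the last three coefficients of $P_3$ also agree with the expansion of $\partial_jS$ given there. At $(\vt,\chi)=(\pi,0)$ and $\varrho=32$ we find
\[
\tfrac3{32}(j^2+3l^2)-\tfrac1{512}\,j(5j^2+51l^2),
\]
which are the terms of degree two and three for the spherical pendulum in \cite{Du}.

\subsection{The six-parameter family}
For $g\neq0$,
\[
S_2=\frac{\rep\Big[\Big(\dfrac{2g_0^2}{g}+2cg_0-\dfrac g2+\big(\tfrac32+2c^2\big)\bar g\Big)w^2\Big]-(8cg_0+2\rep g)\,|w|^2}{32R_1R_2\sin^3\vt}.
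\]
The family of \cite{AHP} contains the system with $(R_1,R_2)=(1,2)$ and $(t_1,\dots,t_4)=(\frac12,\frac12,\frac12,0)$, for which
\[
S_2=\frac{27}{224\sqrt7}\,l^2+\frac{45}{112}\,lj-\frac{267}{224\sqrt7}\,j^2 .
\]
The coefficient of $lj$ agrees with the arXiv version of \cite{AHP}. The other two appear to be printed there with an extra factor $4$.

\end{document}
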